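\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\Cr}{C_{\mathrm f}}
\newcommand{\Bt}{B_{\mathrm t}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\iu}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title{Exact convergence rates for defect modes in finite\\ resonator chains, screens and crystals}
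\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the eigenvalue of a defect mode in a finite resonator array of radius $r$ approaches its limit in the infinite array. The model is the generalized capacitance matrix in three dimensions. For a chain, we find the leading term of the error for every defect mode in a spectral gap whose far field has non-zero charge. It is an explicit multiple of $r^{-1}\log^{-3}r$, $r^{-1}\log^{-3/2}r$ or $r^{-1}\log^{-2}r$, according to whether none, one or both of the ends resonate with the defect. All three cases occur, and neutral modes converge faster. For a screen, the error is an explicit multiple of $r^{-3}$. For a crystal, it decays at twice the exponential rate of the Green's function. These last two laws hold at every eigenvalue above the bands. They also hold at almost every frequency between the bands, for screens after excluding a set of radii of density zero.
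\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020):} 35J05, 35P15, 47B35.

\section{Introduction}

A localized mode is usually designed in an infinite periodic medium and then realised in a finite sample. It is therefore important to know how far its frequency moves when the medium is truncated. For the one- and two-dimensional problems studied in \cite{LS13,LS15,LMW}, the displacement is exponentially small in the size of the sample. Chains and screens of resonators in three-dimensional space behave differently, since distant resonators interact through the space around the array.

Ammari, Davies and Hiltunen \cite{ADH} studied this question for the generalized capacitance matrix. Their main theorem states that each eigenvalue $\lambda$ created by a compact defect is a limit of eigenvalues $\hat\lambda(r)$ of the finite arrays of radius $r$. The theorem gives no rate. Their computations suggested $r^{-1.4}$ for a chain, $r^{-3.3}$ for a screen and exponential convergence for a crystal. For a dislocated chain of dimers they found $r^{-1.7}$ for the even mode and $r^{-3.8}$ for the odd mode, and asked for an explanation. The essential spectrum was treated in \cite{ADH2}.

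The closest later work is that of Ammari, Barandun, Qiu and Uhlmann \cite{ABQU}. For a chain with one resonator per cell, they showed that the capacitance coefficients decay like $|m|^{-1}\log^{-2}|m|$. They deduced the first rigorous estimate of the convergence rate, which they note is weaker than the observed one. Ammari and Thalhammer \cite{AT} proved two-sided bounds on the coefficients for chains, screens and crystals of spheres. For crystals, an exponentially small boundary correction is used in \cite{AFJQU} to compare finite and truncated matrices. As far as we know, the order of the eigenvalue error has not been determined for chains or for screens.

In this work, we compute the leading term of the error. It depends on the defect through a single number $p$, which measures the charge in the far field of the mode. If each cell contains one resonator and one resonator is perturbed, then $p>0$ and
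\begin{equation}\label{eq:intro}
\lambda-\hat\lambda(r)\sim\frac{\pi p^2}{r\log^3 r}\quad\text{for a chain},\qquad
\lambda-\hat\lambda(r)\sim\frac{2p^2}{3\pi^2r^3}\quad\text{for a screen}.
\end{equation}
We also treat several resonators per cell, arbitrary compact defects and multiple eigenvalues. Here a new difficulty appears, because the boundary can support modes of its own inside a gap (compare \cite{CEM}). One might hope that \eqref{eq:intro} holds regardless, but it does not. For chains, we determine what replaces it in every case. The resulting bound $O(r^{-1}\log^{-3/2}r)$ holds for all defect eigenvalues in the gaps and is attained. For screens and crystals, we show that boundary modes are harmless at almost every frequency.

Several ingredients come from elsewhere. Separating the singular rank-one part of the quasi-periodic single layer potential is the idea behind the decay estimate of \cite{ABQU}. Wiener--Hopf factorisation was applied to a semi-infinite conducting cylinder by Lauwerier \cite{Lau}. We also use the residual estimate of Temple and Kato \cite{Kato}, an interaction matrix in the spirit of \cite{HS}, and the Birman--Schwinger principle.

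The paper has three main parts. In Section~\ref{sec:model}, we define the model and compute the far field of a localized source. Section~\ref{sec:chain} treats chains (Theorem~\ref{thm:chain}), and Section~\ref{sec:23} treats screens and crystals (Theorems~\ref{thm:screen} and~\ref{thm:crystal}). Appendix~\ref{app} constructs chains whose ends resonate with a defect.

\section{The generalized capacitance matrix model}\label{sec:model}

In this section, we describe the model of \cite{ADH} in a variational form that covers finite, infinite and semi-infinite arrays at once. We then study the Green's function of the periodic array. Throughout, $L=\log r$.

\subsection{Definition}

Let $\Lambda\subset\R^d\times\{0\}\subset\R^3$ be a lattice of dimension $d=1$ (a chain), $d=2$ (a screen) or $d=3$ (a crystal). A dilation multiplies all capacitances by the same factor, so we take the unit cell to have $d$-dimensional measure one. Let $D=D_1\cup\dots\cup D_N$, where the $D_i$ are bounded, connected Lipschitz domains whose translates $D_i+m$, $m\in\Lambda$, have pairwise disjoint closures. We call $j=(m,i)$ a \emph{site} and write $D_j=D_i+m$.

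Let $\Hc$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\cdot\|_{L^2}$. Densities and traces on the array are sequences, indexed by $\Lambda$, with values in $X=H^{-1/2}(\partial D)$ and $X'=H^{1/2}(\partial D)$. We write $\ip\cdot\cdot$ for the bilinear pairing and $\|\cdot\|$ for the $\ell^2$ norm. The map $E$ sends a vector $(u_j)$ to the trace equal to $u_j$ on $\partial D_j$. Its transpose $E^*$ gives the charge of each resonator. The charge of cell $m$ is $q_m=\one^*\sigma_m:=\ip{\sigma_m}{\one}$, where $\one$ is the constant function on $\partial D$.

Given square-summable traces $g$ on a set $J$ of sites, let $V\in\Hc$ minimise $\|\nabla V\|$ among functions with these traces. Equivalently, $V$ has these traces and $-\Delta V$ is a density $\sigma=\Nc_Jg$ carried by $J$. Extending traces locally shows that, uniformly in $J$,
\begin{equation}\label{eq:basic}
\|\sigma\|\lesssim\|\nabla V\|\lesssim\|g\|,\qquad \int\nabla V\cdot\nabla\phi=\ip\sigma\phi .
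\end{equation}
The first inequality uses only $-\Delta V=\sigma$. The identity holds for $\phi\in\Hc$ with square-summable traces, and for all $\phi\in\Hc$ if $\sigma\in\ell^1$.

\begin{defn}
The \emph{capacitance matrix} of $J$ is $C_J=E^*\Nc_JE$. When $J$ contains all sites, we write $\Nc$ and $\Cf$. The \emph{potential} and \emph{density} of a vector $u$ are the $V$ and $\sigma$ associated with $g=Eu$.
\end{defn}

We have $\ip{C_Ju}{u}=\|\nabla V\|^2$. Removing constraints lowers the minimum, so $\|C_J\|\le\|\Cf\|$.

Let $S\sigma$ be the single layer potential with kernel $1/(4\pi|x-y|)$. For finite $J$, $\Nc_J$ inverts $S$. For $d=1$, testing \eqref{eq:basic} with Newtonian potentials shows that $V=S\sigma$ for every $J$. With the convention $\hat\sigma(\alpha)=\sum_m\sigma_me^{-\iu\alpha\cdot m}$, the symbol of $S$ is the quasi-periodic single layer potential $\hat S(\alpha):X\to X'$, which is invertible for $\alpha\ne0$. Applying \eqref{eq:basic} to densities whose transform is smooth and vanishes near $0$, we see that $\Nc$ has symbol $\hat S(\alpha)^{-1}$. In particular, this inverse is uniformly bounded. Thus $C_J$ and $\Cf$ are the matrices of \cite{ADH}, with the sign that makes them positive.

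A \emph{compact defect} is a diagonal matrix $\Bf=(b_j)$ with $b_j>0$ and $b_j=1$ outside a finite set $F$. For chains, we also allow finitely many resonators to be removed. Let $J_\infty$ be the set of remaining sites, and $J_r$ its part in the cells $I_r=\{m\in\Lambda:|m|<r\}$. We put $\Cr=C_{J_r}$ and let $\Bt$ be the restriction of $\Bf$ to $J_r$. The operators $\Bf C_{J_\infty}$ and $\Bt\Cr$ are self-adjoint for $\ip uv_B=\sum_ju_jv_j/b_j$. We write $U_w$ for the potential of a vector $w$ in the finite array $J_r$. The superscript ``out'' denotes restriction to the cells outside $I_r$.

The \emph{gaps} are the components of $(0,\infty)\setminus\spec\Cf$. A \emph{defect eigenvalue} is an eigenvalue $\lambda$ of $\Bf C_{J_\infty}$ that lies in a gap. We denote its eigenspace by $\U$.

\subsection{Far field of a localized source}

For complex $z\notin\spec\Cf\cup\{0\}$, let
\[
\Gamma=\Gamma(z)=\Nc+\Nc E(z-\Cf)^{-1}E^*\Nc .
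\]
This is a bounded convolution operator, with kernel $\Gamma_m:X'\to X$. Its symbol is $\hat\Gamma=M^{-1}$, where $M(\alpha)=\hat S(\alpha)-z^{-1}EE^*$. Consequently,
\begin{equation}\label{eq:source}
\sigma=\Nc g\quad\text{and}\quad f=g-z^{-1}EE^*\sigma\qquad\Longrightarrow\qquad\sigma=\Gamma f .
\end{equation}
We call $f$ the \emph{source} of $\sigma$. To describe the singularity at $\alpha=0$, put $e_\alpha(x)=e^{\iu\alpha\cdot x}$, $e_\alpha^*\sigma=\ip\sigma{e_{-\alpha}}$ and
\[
(s(\alpha),\tau(\alpha))=\Big(-\frac{\log|\alpha|}{2\pi},\ \alpha^2\log|\alpha|\Big),\quad\Big(\frac1{2|\alpha|},\ |\alpha|\Big),\quad\Big(\frac1{|\alpha|^{2}},\ 0\Big)\qquad\text{for }d=1,2,3.
\]

\begin{lem}\label{lem:symbol}
The symbols $\hat S$ and $\hat\Gamma$ are real analytic for $\alpha\neq0$. Near $\alpha=0$,
\begin{gather}
\hat S(\alpha)=s(\alpha)e_\alpha e_\alpha^*+T(\alpha)+\tau(\alpha)R(\alpha),\label{eq:S}\\
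\hat\Gamma(\alpha)=\Gamma^0+\frac{\psi\tilde\psi}{s(\alpha)+c},\qquad e_\alpha^*\Gamma^0=0,\qquad e_\alpha^*\psi=1.\label{eq:Ghat}
\end{gather}
Here $T$ and $R$ are holomorphic. The operator $\Gamma^0$, the density $\psi$, the functional $\tilde\psi$ and the number $c$ are holomorphic functions of $(\alpha,\tau,z)$, evaluated at $\tau=\tau(\alpha)$. Let $\psi_0,c_0$ be the values of $\psi,c$ at $\alpha=\tau=0$. They are real for real $z$. At that point $\tilde\psi=\psi_0^*:=\ip{\psi_0}\cdot$, and
\begin{equation}\label{eq:psi}
\psi_0^*\big(T(0)-z^{-1}EE^*\big)=c_0\one^*.
\end{equation}
\end{lem}

\begin{proof}
We use Ewald's splitting of $(4\pi|x|)^{-1}=\int_0^\infty(4\pi t)^{-3/2}e^{-|x|^2/4t}\dx t$. The range $t<1$ contributes an entire function of $\alpha$. By Poisson summation over the dual lattice $\Lambda^*$, the range $t>1$ contributes the kernel
\[
\sum_{k\in\Lambda^*}e^{\iu(\alpha+k)\cdot(x-y)}\int_1^\infty(4\pi t)^{(d-3)/2}e^{-t|\alpha+k|^2-|x_\perp-y_\perp|^2/4t}\dx t ,
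\]
where $x_\perp$ is the component normal to $\Lambda$. This is analytic for $\alpha\notin\Lambda^*$, and only the term $k=0$ is singular at $0$. In that term, expand in powers of $|x_\perp-y_\perp|^2/4t$. The standard series for the exponential integrals $\int_1^\infty t^{-\nu}e^{-t|\alpha|^2}\dx t$ then give \eqref{eq:S}, with $T(0)$ real and symmetric.

Next, put $T_1=T+\tau R-z^{-1}EE^*$ and consider
\[
\mathcal M(\alpha,\tau,\theta)=\begin{pmatrix}T_1&e_\alpha\\ e_\alpha^*&-\theta\end{pmatrix}:X\times\mathbb C\to X'\times\mathbb C .
\]
Take $\tau=\tau(\alpha)$ and $\theta=1/s(\alpha)$. To solve $\mathcal M(\sigma,\beta)=(f,\gamma)$, choose $\sigma_1=O(|\gamma|)$ with $e_\alpha^*\sigma_1=\gamma$. The unique solution has $\sigma=\sigma_1+\hat\Gamma(f-T_1\sigma_1)$ and $\beta e_\alpha=f-T_1\sigma$. Hence $\mathcal M^{-1}$ has upper left block $\hat\Gamma$ and remains bounded as $\alpha\to0$. It follows that $\mathcal M(0,0,0)$ is invertible. Define
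\[
\begin{pmatrix}\Gamma^0&\psi\\ \tilde\psi&-c\end{pmatrix}=\mathcal M(\alpha,\tau,0)^{-1}.
\]
Restoring $\theta$ is a rank-one perturbation, which gives \eqref{eq:Ghat}. The remaining claims follow from the symmetry of $\mathcal M(0,0,0)$.
\end{proof}

For $d=1$, we regard $\psi,\tilde\psi,c$ as functions of $\alpha$ by setting $\tau=0$, and we put
\[
\mu(t)=\frac1{4\pi\big((s(t)+c(\iu t))^2+\frac1{16}\big)},\qquad
\mu_0(t)=\frac1{4\pi\big((s(t)+c_0)^2+\frac1{16}\big)} .
\]
Both are asymptotic to $\pi/\log^2|t|$ as $t\to0$.

\begin{lem}\label{lem:far}
\textup{(i)} If $d=1$, there is $t_0>0$ such that, as $m\to\pm\infty$,
\begin{align}
\Gamma_m&=-\int_0^{t_0}e^{-|m|t}\mu(\pm t)\,\psi(\pm\iu t)\tilde\psi(\pm\iu t)\dx t+O(|m|^{-3}\log|m|)\label{eq:G1}\\
&=-\psi_0\psi_0^*\int_0^{t_0}e^{-|m|t}\mu_0(t)\dx t+O(m^{-2}).\label{eq:G2}
\end{align}
In particular, $\Gamma_m=O(|m|^{-1}\log^{-2}|m|)$.

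\textup{(ii)} If $d=2$, then $\Gamma_m=O(|m|^{-3})$ and $\one^*\Gamma_m=-\pi^{-1}|m|^{-3}\psi_0^*+O(|m|^{-4})$, locally uniformly in $z$.

\textup{(iii)} If $d=3$, then $\Gamma_m$ decays exponentially.
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:symbol}, $\hat\Gamma$ extends boundedly and holomorphically to a rectangle $0<\operatorname{Re}\alpha<2\pi$, $|\operatorname{Im}\alpha|\le t_0$. For $m>0$, we move the contour in $\Gamma_m=\frac1{2\pi}\int_0^{2\pi}\hat\Gamma e^{\iu m\alpha}\dx\alpha$ upwards and obtain
\[
\Gamma_m=\frac\iu{2\pi}\int_0^{t_0}\big(\hat\Gamma(\iu t+0)-\hat\Gamma(\iu t-0)\big)e^{-mt}\dx t+O(e^{-mt_0}).
\]
At $\iu t\pm0$, the continuation of $s$ equals $s(t)\mp\iu/4$, and $\tau=O(t^2|\log t|)$. Inserting this in \eqref{eq:Ghat} gives \eqref{eq:G1}. For $m<0$, we move the contour downwards. The amplitudes in \eqref{eq:G1} and \eqref{eq:G2} differ by $O(t)$.

(ii) Here $1/s=2\tau$, so $\hat\Gamma$ is a holomorphic function of $(\alpha,\tau)$ near $0$. Splitting it into even and odd parts in $\tau$ gives $\hat\Gamma=A_0(\alpha)+|\alpha|A_1(\alpha)$ with $A_0,A_1$ analytic. By \eqref{eq:Ghat}, $\one^*A_1(0)=2\psi_0^*$. The inverse Fourier transform of $|\alpha|$ in the plane is $-(2\pi)^{-1}|x|^{-3}$ away from the origin. Therefore $\Gamma_m=-(2\pi)^{-1}|m|^{-3}A_1(0)+O(|m|^{-4})$.

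(iii) Here $1/s=|\alpha|^2$, so $\hat\Gamma$ is analytic on the whole Brillouin zone.
\end{proof}

\subsection{The charge of a defect mode}

Let $u\in\U$ have potential $V$ and density $\sigma$, so that $E^*\sigma=\lambda\Bf^{-1}u$. By \eqref{eq:source}, $\sigma=\Gamma(\lambda)f$, where
\[
f=E(1-\Bf^{-1})u\ \text{ on }J_\infty,\qquad f=V\ \text{ on the removed resonators}.
\]
The source $f$ is finitely supported. It depends compactly on $u$, because $V$ is harmonic near each removed resonator. Hence $\dim\U<\infty$.

\begin{defn}
The \emph{charge} of $u\in\U$ is $Q(u)=\sum_n\psi_0^*f_n$, with $\psi_0$ taken at $z=\lambda$. We put $p=\max\{|Q(u)|:u\in\U,\ \|u\|_B=1\}$.
\end{defn}

\begin{rmk}\label{rmk:N1}
Suppose that $N=1$. Since $\hat S^{-1}$ is bounded, \eqref{eq:S} shows that the scalar symbol $\one^*\hat S^{-1}\one$ of $\Cf$ tends to $0$ as $\alpha\to0$. Thus $\spec\Cf=[0,\|\Cf\|]$, and every defect eigenvalue exceeds $\|\Cf\|$. If no resonator is removed, then $Q(u)=\sum_n(1-b_n^{-1})u_n$. For the example of \cite{ADH}, where only $b_0=1+\eta$ is perturbed, $\lambda$ is simple and $p=\eta|u_0|/(1+\eta)$ for the normalised mode. This is positive, since $f\ne0$.
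\end{rmk}

\section{Convergence to pure point spectrum: chains}\label{sec:chain}

In this section, $d=1$ and $\lambda$ is a defect eigenvalue. We first find the tails of the defect modes and of the modes that live at the ends of the chain. We then compute how these modes interact. We will repeatedly use Hilbert's inequality, which says that the matrix $(1/(j+k))_{j,k\geq1}$ is bounded on $\ell^2$. We will also use the elementary estimate
\begin{equation}\label{eq:laplace}
\int_0^{t_0}e^{-mt}t^\beta|\log t|^\gamma\dx t\sim\beta!\,m^{-\beta-1}\log^\gamma m\qquad(\beta\geq 0).
\end{equation}

\subsection{Defect modes and end modes}

For $u\in\U$, define the \emph{dipole moment} $Q'(u)$ by
\[
\sum_ne^{nt}\tilde\psi(\iu t)f_n=Q(u)+Q'(u)t+O(t^2).
\]
Let $p'$ be the maximum of $|Q'|$ over the unit ball of $\ker Q$. The next result follows from \eqref{eq:G1} and \eqref{eq:laplace}.

\begin{lem}\label{lem:tail}
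As $|m|\to\infty$, the density of $u\in\U$ satisfies
\[
\sigma_m=-\frac{\pi Q(u)\psi_0+o(1)}{|m|\log^2|m|},\qquad\text{and}\qquad
\sigma_m=-\frac{\pi\operatorname{sgn}(m)Q'(u)\psi_0+o(1)}{m^2\log^2|m|}\quad\text{if }Q(u)=0 .
\]
If $Q(u)=Q'(u)=0$, then $\sigma_m=O(|m|^{-3}\log|m|)$.
\end{lem}

Let $\U_-$ and $\U_+$ be the kernels of $C_J-\lambda$ for the defect-free half-chains $\{m\ge0\}$ and $\{m\le0\}$. We call their elements \emph{end modes}. We state the next lemma for $\U_-$, the other case being its mirror image. The source $f$ of an end mode is the trace of $V=S\sigma$ on the missing cells. It is square summable by Hilbert's inequality, so \eqref{eq:source} applies. Put
\[
\varphi(t)=\sum_{k\ge1}e^{-kt}\psi_0^*f_{-k}.
\]

\begin{lem}\label{lem:end}
The space $\U_-$ is finite dimensional. For $u\in\U_-$, the limit
\[
P(u)=\lim_{t\downarrow0}\frac{\varphi(t)}{\sqrt{\log(1/t)}}
\]
exists, and as $m\to\infty$,
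\begin{equation}\label{eq:rep}
\sigma_m=-\psi_0\int_0^{t_0}e^{-|m|t}\mu_0(t)\varphi(t)\dx t+O(|m|^{-3/2})=-\frac{\pi P(u)\psi_0+o(1)}{m\log^{3/2}m}.
\end{equation}
If $P(u)=0$, then $\varphi(t)=O(t^{1/4})$ and $\sigma_m=O(m^{-5/4})$. In all cases $f_{-k}=O(1/k)$ and $\sum_mq_m=0$.
\end{lem}

\begin{proof}
We have $\sigma_m=\sum_{k\geq1}\Gamma_{m+k}f_{-k}$, and each map $u\mapsto f_{-k}$ is compact. Since $\Gamma_m=o(1/m)$, Hilbert's inequality shows that the terms $k>k_0$ have small operator norm for large $k_0$. So the identity on $\U_-$ is compact, and $\dim\U_-<\infty$.

Write $\zeta=e^{\iu\alpha}$ and $\Phi=\psi_0^*\hat f$. Then $\Phi$ lies in the Hardy space $H^2$ of the disc, $\Phi(0)=0$ and $\varphi(t)=\Phi(e^{-t})$. Choose an even, positive function $a$ on the circle, smooth for $\alpha\neq0$ and equal to $s+c_0$ near $0$. Applying $\psi_0^*$ to $M\hat\sigma=\hat f$ and using \eqref{eq:S} and \eqref{eq:psi}, we find
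\[
\Phi=a\hat q+g,\qquad|g(\alpha)|\lesssim|\alpha|^{5/6}\|\hat\sigma(\alpha)\|_X\quad(|\alpha|\le\pi).
\]
Let $a_+$ be the outer function with $|a_+|^2=a$ and $a_+(0)>0$. Then $a_+\in H^2$ and $1/a_+\in H^\infty$. In the identity $\Phi/a_+=\overline{a_+}\,\hat q+g/a_+$, the left side has only positive Fourier modes, while $\overline{a_+}\,\hat q$ has none. Hence
\[
\frac{\varphi(t)}{a_+(e^{-t})}=\frac1{2\pi}\int_{-\pi}^\pi\frac g{a_+}\,\frac{e^{-t}}{\zeta-e^{-t}}\dx\alpha
=\frac1{2\pi}\int_{-\pi}^\pi\frac g{a_+}\,\frac{\mathrm d\alpha}{\zeta-1}+O(t^{1/3}).
\]
The last step follows from the Cauchy--Schwarz inequality, because the two kernels differ by $O\big(t|\alpha|^{-1}(t+|\alpha|)^{-1}\big)$.

Now $2\log a_+(e^{-t})$ is the Poisson integral of $\log a$. For fixed $\beta\ne0$, the difference $\log a(\beta t)-\log a(t)$ tends to $0$ with $t$, and it is bounded by a multiple of $|\log|\beta||$. Dominated convergence gives $a_+(e^{-t})^2\sim a(t)\sim(2\pi)^{-1}\log(1/t)$. This proves the claims about $\varphi$.

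The first equality in \eqref{eq:rep} follows from \eqref{eq:G2} and $f\in\ell^2$. The remaining estimates of $\sigma_m$ follow from \eqref{eq:laplace}. In particular $\sigma\in\ell^1$, so $kf_{-k}\to(4\pi)^{-1}(\sum_mq_m)\one$. If this limit were non-zero, $\varphi$ would grow like $\log(1/t)$, which we have excluded.
\end{proof}

We let $p_\pm$ be the maximum of $|P|$ over the unit ball of $\U_\pm$. By \eqref{eq:G2}, the first equality in \eqref{eq:rep} also holds for defect modes, in both directions, with $\varphi\equiv Q(u)$.

\subsection{Convergence of defect modes}

Write $I_r=\{-n,\dots,n\}$ and $H=\Bt\Cr-\lambda$. We translate the modes in $\U_\pm$ so that their half-chains end at the cell $\pm n$. For a mode $u$ in any of the three families $\U,\U_+,\U_-$, let $v$ be its restriction to $J_r$.

We associate with $u$ an \emph{excess density} $\xi$. For a defect mode, $\xi=\sigma^\out$. For an end mode, $\xi$ equals $\sigma$ outside $I_r$ and on the removed resonators, and equals $(1-b_j^{-1})\sigma_j$ on $J_r$. In both cases $\sigma-\xi$ is carried by $J_r$, and $E^*(\sigma-\xi)=\lambda\Bt^{-1}v$.

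\begin{lem}\label{lem:quasi}
For any two modes $u,u'$, we have $\|Hv\|\lesssim\|\xi\|$ and
\[
\ip{Hv}{v'}_B=\ip\xi{V'}-\ip{\sigma^\out}{S\sigma'^{\,\out}}+O(\|\xi\|\|\xi'\|).
\]
\end{lem}

\begin{proof}
The density $\xi$ is carried by the cells outside $I_r$ and a bounded number of other cells. Hilbert's inequality therefore gives
\begin{equation}\label{eq:hilb}
|\ip\xi{S\theta}|\lesssim\|\xi\|\|\theta\|\qquad\text{for every density $\theta$ carried by the cells }I_r .
\end{equation}
Since $V$ equals $v$ on $J_r$, two applications of \eqref{eq:basic} give $\ip{\Cr v}w=\int\nabla V\cdot\nabla U_w=\ip\sigma{U_w}$. Thus $\ip{Hv}w_B=\ip\xi{U_w}$, and \eqref{eq:hilb} gives the first claim.

For the second, we have $U_{v'}=V'-S\xi'+S\theta$ with $\theta=\Nc_{J_r}(S\xi')$. Indeed, both sides have the same traces on $J_r$ and densities carried by $J_r$. By \eqref{eq:hilb} and duality, $\|\theta\|\lesssim\|\xi'\|$. Applying \eqref{eq:hilb} to $\theta$, and to the parts of $\xi$ and $\xi'$ inside $I_r$, completes the proof.
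\end{proof}

\begin{lem}\label{lem:energy}
Let $\omega(x)=x^{-\beta}\log^\gamma x$ and $\omega'(x)=x^{-\beta'}\log^{\gamma'}x$, with $\beta,\beta'\ge1$. Suppose that $\sigma_m=O(\omega(|m|))$ and $\sigma'_m=O(\omega'(|m|))$ for $|m|>n$. Then $\ip{\sigma^\out}{S\sigma'^{\,\out}}=O(rL\,\omega(r)\omega'(r))$. If also $q_m/\omega(|m|)\to c_\pm$ and $q'_m/\omega'(|m|)\to c'_\pm$ as $m\to\pm\infty$, then
\[
\ip{\sigma^\out}{S\sigma'^{\,\out}}=\frac{c_+c_+'+c_-c_-'+o(1)}{2\pi(\beta+\beta'-1)}\,rL\,\omega(r)\omega'(r).
\]
\end{lem}

\begin{proof}
For $m\neq k$, the cells $m$ and $k$ contribute $q_mq'_k/(4\pi|m-k|)+O(\|\sigma_m\|\|\sigma'_k\||m-k|^{-2})$. The remainders and the diagonal terms sum to $O(r\omega(r)\omega'(r))$. Fix a small $\eps>0$. Since $\omega(xr)\lesssim x^{-3/4}\omega(r)$ for $x\ge1$, and likewise for $\omega'$, the pairs with $|m-k|>\eps r$ contribute $O_\eps(r\omega(r)\omega'(r))$. For each $m$, the sum of $|m-k|^{-1}$ over the other $k$ is at most $2L+O(1)$, which proves the bound.

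If $|m|>(1+2\eps)r$, this last sum equals $2L+O_\eps(1)$. Moreover $q'_k=(c'_\pm+O(\eps)+o(1))\omega'(|m|)$ for these $k$. Finally, $\sum_{m>n}\omega(m)\omega'(m)\sim r\omega(r)\omega'(r)/(\beta+\beta'-1)$, and the range $m\le(1+2\eps)r$ contributes a fraction $O(\eps)$ of this sum. Letting $r\to\infty$ and then $\eps\to0$ proves the claim.
\end{proof}

Next, we show that the three families account for all the spectrum near $\lambda$.

\begin{lem}\label{lem:count}
There is $\delta>0$ such that, for large $r$, the matrix $H$ has exactly $\dim\U+\dim\U_++\dim\U_-$ eigenvalues in $[-\delta,\delta]$.
\end{lem}

\begin{proof}
The restrictions $v$ of orthonormal bases of the three families are asymptotically orthonormal, and $\|Hv\|\to0$. So there are at least this many eigenvalues. For the converse, it suffices to rule out a sequence of unit vectors $w_r$, orthogonal to these restrictions, with $Hw_r\to0$.

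View $w_r$, its potential and its density $\sigma_r$ from each of the cells $0$, $n$ and $-n$, and pass to weak limits along a subsequence. Each limit is a mode in $\U$, $\U_+$ or $\U_-$ and is orthogonal to that space, so it vanishes.

Let $f_r$ be the source of $\sigma_r$. On $J_r$ it equals $E(1-\Bt^{-1})w_r-\lambda^{-1}E\Bt^{-1}Hw_r$, which tends to $0$ in norm. Elsewhere it is the trace of $U_{w_r}$, which is bounded in $\ell^2$ by \eqref{eq:hilb}. By interior estimates for harmonic functions, this trace tends to $0$ on the removed resonators and on the outer cells within any fixed distance of the ends. Since $\Gamma_m=o(1/|m|)$, Hilbert's inequality shows that $\sigma_r=\Gamma f_r\to0$ in $\ell^2(I_r)$. Then $\lambda w_r=\Bt E^*\sigma_r-Hw_r\to0$, a contradiction.
\end{proof}

We can now prove the main result for chains.

\begin{thm}\label{thm:chain}
Let $d=1$ and let $\lambda$ be a defect eigenvalue. Consider the differences $\hat\lambda-\lambda$, where $\hat\lambda$ runs over the $\dim\U+\dim\U_++\dim\U_-$ eigenvalues of $\Bt\Cr$ in $[\lambda-\delta,\lambda+\delta]$. If $p>0$, these differences are $O(r^{-6/5})$ as $r\to\infty$, with the following exceptions.
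\begin{itemize}
\item[(i)] If $p_+=p_-=0$, one is asymptotic to $\displaystyle-\frac{\pi p^2}{r\log^3r}$.
\item[(ii)] If exactly one of $p_\pm$ is non-zero, two are asymptotic to $\displaystyle\pm\frac{\pi p\,(p_++p_-)}{r\log^{3/2}r}$.
\item[(iii)] If $p_+p_->0$, one is asymptotic to $\displaystyle\frac{4\pi p^2}{r\log^2r}$ and two are asymptotic to $\displaystyle\pm\frac{\pi p_+p_-}{2r\log r}$.
\end{itemize}
If $p=0$, at least $\dim\U$ of the differences are $O(r^{-6/5})$. Hence, in every case,
\begin{equation}\label{eq:universal}
\dist(\lambda,\spec\Bt\Cr)=O\big(r^{-1}\log^{-3/2}r\big).
\end{equation}
Suppose further that $\U_+=\U_-=\{0\}$. If $p'>0$, one difference is asymptotic to $-\pi p'^2/(3r^3\log^3r)$. Apart from this one and the one in \textup{(i)}, all differences are $O(r^{-5}\log^3r)$.
\end{thm}

\begin{proof}
Let $\Pi$ be the spectral projection of $H$ for $[-\delta,\delta]$, and put $h(v,v')=\ip{H\Pi v}{\Pi v'}_B$. The spectral theorem gives
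\[
\|v-\Pi v\|_B\le\delta^{-1}\|Hv\|_B,\qquad|h(v,v')-\ip{Hv}{v'}_B|\le\delta^{-1}\|Hv\|_B\|Hv'\|_B .
\]
In each family, choose an orthonormal basis in which at most one vector has non-zero charge $Q$ or $P$, this charge being $p$ or $p_\pm$. We call the other vectors \emph{neutral}. By Lemma~\ref{lem:count}, the vectors $\Pi v$ form an asymptotically orthonormal basis of the range of $\Pi$. By the min--max principle, the differences $\hat\lambda-\lambda$ are the eigenvalues of the matrix $h$, up to factors $1+o(1)$.

To a mode whose density decays like $\omega$, we assign the size $\eps=(rL)^{1/2}\omega(r)$. Lemmas~\ref{lem:tail} and~\ref{lem:end} allow us to take
\[
\eps^2=r^{-1}L^{-3},\qquad\eps^2=r^{-1}L^{-2},\qquad\eps^2=r^{-3/2}L
\]
for the charged defect mode, the charged end modes and the neutral modes, respectively. Since $\|\xi\|\lesssim\eps L^{-1/2}$, Lemma~\ref{lem:quasi} gives
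\begin{equation}\label{eq:h}
h(v,v')=\ip\xi{V'}-\ip{\sigma^\out}{S\sigma'^{\,\out}}+O(\eps\eps'/L).
\end{equation}
The second term is $O(\eps\eps')$ by Lemma~\ref{lem:energy}.

If $u$ and $u'$ belong to the same family, then $V'=\lambda^{-1}EE^*\sigma'$ on the support of $\xi$. The first term is then $O(\eps\eps'/L)$, so $h(v,v')=O(\eps\eps')$. For the charged defect mode, Lemma~\ref{lem:energy} with $c_\pm=-\pi p$ gives
\[
h(v,v)\sim-\pi p^2r^{-1}L^{-3}.
\]

If $u$ and $u'$ belong to different families, we may assume that $u'\in\U_-$. Up to $O(\eps\eps'/L)$, only the cells to the left of $-n$ contribute to $\ip\xi{V'}$, and they give $\sum_{k\geq1}\ip{\sigma_{-n-k}}{f'_{-k}}$. Put $\Delta=n$ if $u\in\U$, and $\Delta=2n$ if $u\in\U_+$. Let $\varphi_u,\varphi_{u'}$ be the functions in \eqref{eq:rep}. Using \eqref{eq:rep} and $f'_{-k}=O(1/k)$, we obtain
\[
h(v,v')=-\int_0^{t_0}e^{-\Delta t}\mu_0(t)\varphi_u(t)\varphi_{u'}(t)\dx t+O(\eps\eps'+r^{-3/2}L).
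\]

By \eqref{eq:laplace}, every entry of $h$ that involves a neutral mode is $O(r^{-6/5})$. Replacing these entries by zero moves the eigenvalues by $O(r^{-6/5})$. This settles the case $p=0$. For $p>0$, what remains is
\[
-\frac\pi r\begin{pmatrix}
p^2L^{-3}&pp_+L^{-3/2}&pp_-L^{-3/2}\\
pp_+L^{-3/2}&O(L^{-2})&\frac12p_+p_-L^{-1}\\
pp_-L^{-3/2}&\frac12p_+p_-L^{-1}&O(L^{-2})
\end{pmatrix}.
\]
Each explicit entry carries a factor $1+o(1)$, and the row and column of an end are absent if the corresponding $p_\pm$ is zero. Cases (i) and (ii) follow at once. In case (iii), the entries of order $L^{-1}$ dominate and give the two largest differences. The determinant is asymptotic to $-(\pi/r)^3p^2p_+^2p_-^2L^{-4}$. Dividing by the product of these two differences gives the third.

Finally, suppose that $\U_\pm=\{0\}$. Choose the basis of $\ker Q$ so that $Q'$ vanishes on all but at most one vector. By Lemma~\ref{lem:tail}, the three kinds of basis vector have sizes
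\[
\eps_0^2=r^{-1}L^{-3},\qquad\eps_1^2=r^{-3}L^{-3},\qquad\eps_2^2=r^{-5}L^3 .
\]
By \eqref{eq:h} and Lemma~\ref{lem:energy}, every entry of $h$ is bounded by a multiple of the product of the two sizes. Moreover $h_{00}\sim-\pi p^2\eps_0^2$ and $h_{11}\sim-\frac\pi3p'^2\eps_1^2$. We have $h_{01}=o(\eps_0\eps_1)$, because one tail is even and the other is odd. For each $\eta>0$ and large $r$, Young's inequality then places $h$ between the diagonal matrices with entries
\[
(1\pm\eta)h_{00},\qquad(1\pm\eta)h_{11},\qquad\mp K_\eta\eps_2^2,\ \dots,\ \mp K_\eta\eps_2^2 ,
\]
for some constant $K_\eta$. The min--max principle completes the proof.
\end{proof}

\begin{rmk}
If $\lambda>\|\Cf\|$, then $\U_\pm=\{0\}$. By Remark~\ref{rmk:N1}, this is always so when $N=1$, which proves the first formula in \eqref{eq:intro}. Cases (ii) and (iii) occur by Proposition~\ref{prop:example}. In particular, \eqref{eq:universal} cannot be improved.
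\end{rmk}

\begin{rmk}
Suppose that the chain and the defect are mirror symmetric, and that there are no end modes at $\lambda$. An odd mode has $q_{-m}=-q_m$, so $Q=0$ by Lemma~\ref{lem:tail}. An even mode with $Q\neq0$ therefore converges like $r^{-1}L^{-3}$, and an odd mode with $Q'\ne0$ like $r^{-3}L^{-3}$. On a logarithmic plot, these rates have slopes $-(1+3/L)$ and $-(3+3/L)$. This is consistent with the exponents $1.4$, $1.7$ and $3.8$ fitted in \cite{ADH}, and it accounts for the difference between the two parities.
\end{rmk}

\section{Convergence to pure point spectrum: screens and crystals}\label{sec:23}

In this section, $d\in\{2,3\}$ and no resonator is removed, so $\Cr$ does not depend on the defect. The boundary can now carry many modes, and we do not try to list them. Instead, we reduce the problem to the defect sites $F$.

\subsection{Reduction to the defect sites}

For $y\in\R^F$, put $u=z(z-\Cf)^{-1}y$. Its density is $\sigma=\Gamma(z)Ey$, which is summable by Lemma~\ref{lem:far}. Let $v$ be the restriction of $u$ to $J_r$, and put
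\[
\rho=(\Cr-z)v+zy,\qquad W=V-U_v .
\]
Let $\Hc_r\subset\Hc$ consist of the functions that vanish on the resonators of $J_r$. Let $\chi_j$ be cut-off functions, periodic in the site and with disjoint supports, such that $\chi_j=1$ near $\overline{D_j}$. Then $W\in\Hc_r$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:W}
\int\nabla W\cdot\nabla\phi=\ip{\sigma^\out}\phi\quad(\phi\in\Hc_r),\qquad\rho_j=-\int\nabla W\cdot\nabla\chi_j .
\end{equation}
For real $z$, the orthogonality of $U_v$ and $W$ gives
\begin{equation}\label{eq:rhov}
\ip\rho v=z\|u^\out\|^2-\|\nabla W\|^2 .
\end{equation}

Let $\Theta(z)$ and $\Theta_r(z)$ be the $F\times F$ matrices
\[
\Theta(z)=(1-\Bf^{-1})^{-1}-z(z-\Cf)^{-1}\big|_F,\qquad
\Theta_r(z)=(1-\Bf^{-1})^{-1}-z(z-\Cr)^{-1}\big|_F .
\]
The map $u\mapsto y=(1-\Bf^{-1})u$ identifies $\U$ with $\ker\Theta(\lambda)$, and similarly for the finite array. For such $y$ and $z=\lambda$, we have $\rho=(\Cr-\lambda\Bt^{-1})v$. Therefore
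\begin{equation}\label{eq:resid}
\dist(\lambda,\spec\Bt\Cr)\lesssim\|\rho\| .
\end{equation}

\begin{lem}\label{lem:BS}
For $y\in\ker\Theta(\lambda)$, we have $\lambda\ip{\Theta'(\lambda)y}y=\|u\|_B^2$. For all $y$, and all $z\notin\spec\Cr$ in a gap,
\begin{equation}\label{eq:BS}
z\ip{(\Theta_r(z)-\Theta(z))y}y=-\ip\rho v-\ip{(z-\Cr)^{-1}\rho}\rho .
\end{equation}
Consider a positive interval that avoids $\spec\Cr$ and at whose endpoints $\Theta_r$ is invertible. The number of eigenvalues of $\Bt\Cr$ in it equals the increase in the number of positive eigenvalues of $\Theta_r$.
\end{lem}

\begin{proof}
Differentiation gives $\lambda\ip{\Theta'(\lambda)y}y=\|u\|^2-\ip uy=\|u\|_B^2$. The same computation shows that $\Theta_r'(z)$ is positive on $\ker\Theta_r(z)$. The eigenvalues of $\Theta_r$ therefore cross zero only upwards, which gives the count. For \eqref{eq:BS}, pair the identity $z(z-\Cr)^{-1}y=v+(z-\Cr)^{-1}\rho$ with $y$, and then use it once more in the last term.
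\end{proof}

\subsection{Screens}

We extend the definition of the charge by putting $Q=\sum_n\psi_0^*(Ey)_n$, with $\psi_0$ taken at $z$.

\begin{lem}\label{lem:disc}
Let $d=2$. Uniformly for $\|y\|\le1$, and locally uniformly in complex $z\notin\spec\Cf\cup\{0\}$, we have $\|\rho\|\lesssim r^{-2}L^{1/2}$. For real $z$,
\[
\ip\rho v=-\frac{2Q^2}{3\pi^2r^3}+O(r^{-7/2}L^{1/2}).
\]
\end{lem}

\begin{proof}
We compare $W$ with the field of a grounded disc. Write $x=(x',x_3)$, and use oblate spheroidal coordinates $|x'|^2=(1+\xi^2)(1-\eta^2)$, $|x_3|=\xi\eta$, with $\xi,\eta\geq0$. The classical solution
\[
\Psi^*=\pi^{-1}\eta\,(1-\xi\operatorname{arccot}\xi)
\]
is harmonic off the plane and vanishes on the plane outside the unit disc. On the disc, it equals $\pi^{-1}(1-|x'|^2)^{1/2}$ and carries the surface density $1$. Hence $\|\nabla\Psi^*\|^2=2/3$.

Its Kelvin transform $\Psi(x)=|x|^{-1}\Psi^*(x/|x|^2)$ has the same energy. It vanishes on the unit disc and carries the density $|x'|^{-3}$ on the rest of the plane. By the explicit formula, $|\nabla\Psi|\lesssim\dist(x,\text{unit circle})^{-1/2}$ for $|x|<2$.

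Put $c=-Q/\pi$ and $W^0(x)=cr^{-2}\Psi(x/r)$. Then $\|\nabla W^0\|^2=2c^2/(3r^3)$ for real $z$. The density of $W^0$ is $c|x'|^{-3}$ for $|x'|>r$, and is a function $g$ with $|g|\lesssim r^{-5/2}(r-|x'|)^{-1/2}$ for $|x'|<r$. Let $\mathcal T$ be a neighbourhood of fixed width of the disc $\{|x'|\le r,\ x_3=0\}$ that contains the support of $\chi=\sum_{j\in J_r}\chi_j$. Integrating the gradient bound gives
\begin{equation}\label{eq:slab}
\int_{\mathcal T}\big(|\nabla W^0|^2+|W^0|^2\big)\lesssim r^{-4}L .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\Big|\ip{\sigma^\out}\phi-\int\nabla W^0\cdot\nabla\phi\Big|\lesssim r^{-2}L^{1/2}\|\nabla\phi\|\qquad(\phi\in\Hc_r).
\end{equation}
Let $Y_m$ be the planar unit cell at $m$, and $\Omega_m$ a ball of large fixed radius about $m$. By Lemma~\ref{lem:far}, $\sigma_m=O(|m|^{-3})$ and $q_m=c|m|^{-3}+O(|m|^{-4})$. There are three errors to estimate.
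\begin{itemize}
\item Poincar\'e's inequality gives $\ip{\sigma_m}\phi=q_m\int_{Y_m}\phi+O(|m|^{-3}\|\nabla\phi\|_{L^2(\Omega_m)})$. Summed over $m\notin I_r$, the remainders are $O(r^{-2}\|\nabla\phi\|)$.
\item The step function equal to $q_m$ on $Y_m$, $m\notin I_r$, differs from the outer density of $W^0$ by $O(r^{-9/4})$ in $L^{4/3}(\R^2)$. The trace inequality $\|\phi\|_{L^4(\R^2)}\lesssim\|\nabla\phi\|$ bounds its contribution.
\item If $Y_m$ meets the disc, then $\phi$ vanishes on a resonator in $\Omega_m$, so $\|\phi\|_{L^4(Y_m)}\lesssim\|\nabla\phi\|_{L^2(\Omega_m)}$. Since $\sum_m\|g\|^2_{L^{4/3}(Y_m)}\lesssim r^{-4}L$, we get $|\int g\phi|\lesssim r^{-2}L^{1/2}\|\nabla\phi\|$.
\end{itemize}
This proves \eqref{eq:claim}.

The function $(1-\chi)W^0$ lies in $\Hc_r$, and $\|\nabla(\chi W^0)\|\lesssim r^{-2}L^{1/2}$ by \eqref{eq:slab}. Taking $\phi$ to be the conjugate of $W-(1-\chi)W^0$ in \eqref{eq:W} and \eqref{eq:claim}, we obtain
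\[
\|\nabla(W-W^0)\|\lesssim r^{-2}L^{1/2}.
\]
By \eqref{eq:W} and \eqref{eq:slab}, $\|\rho\|\lesssim\|\nabla W\|_{L^2(\mathcal T)}\lesssim r^{-2}L^{1/2}$. The second assertion follows from \eqref{eq:rhov}, since $\|u^\out\|^2=O(r^{-4})$.
\end{proof}

\begin{thm}\label{thm:screen}
Let $d=2$. Every defect eigenvalue satisfies $\dist(\lambda,\spec\Bt\Cr)=O(r^{-2}\log^{1/2}r)$. Moreover, consider the following statement.
\begin{quote}
For each fixed $K>2p^2/(3\pi^2)$, exactly $\dim\U$ eigenvalues of $\Bt\Cr$ lie within $Kr^{-3}$ of $\lambda$. The smallest is
\[
\hat\lambda=\lambda-\frac{2p^2}{3\pi^2r^3}+o(r^{-3}),
\]
and the others are $\lambda+o(r^{-3})$.
\end{quote}
\begin{itemize}
\item[(i)] It holds as $r\to\infty$ if $\liminf_{r\to\infty}\dist(\lambda,\spec\Cr)>0$, and in particular if $\lambda>\|\Cf\|$.
\item[(ii)] There is a null set $Z\subset\R$, depending only on the periodic array, with the following property. If $\lambda\notin Z$, the statement holds as $r\to\infty$ outside a set $\mathcal R$ with $\int_{\mathcal R}\mathrm dr/r<\infty$.
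\end{itemize}
\end{thm}

\begin{proof}
The first bound follows from \eqref{eq:resid} and Lemma~\ref{lem:disc}. Suppose now that, along some set of radii and for each fixed $K$,
\begin{equation}\label{eq:good}
z\notin\spec\Cr\quad\text{and}\quad\ip{(z-\Cr)^{-1}\rho}\rho=o(r^{-3}),\qquad\text{uniformly for }|z-\lambda|\le Kr^{-3},\ \|y\|\le1 .
\end{equation}
For $z=\lambda+\theta r^{-3}$, Lemmas~\ref{lem:BS} and~\ref{lem:disc} give
\[
\lambda\ip{\Theta_r(z)y}y=\lambda\ip{\Theta(\lambda)y}y+r^{-3}\Big(\theta\lambda\ip{\Theta'(\lambda)y}y+\frac{2Q^2}{3\pi^2}+o(1)\|y\|^2\Big).
\]
On $\ker\Theta(\lambda)$, the bracket tends to the form $\theta\|u\|_B^2+2Q(u)^2/(3\pi^2)$. This form is non-degenerate unless $\theta=0$ or $\theta=-2p^2/(3\pi^2)$. For any other $\theta$ and large $r$, the number of positive eigenvalues of $\Theta_r(z)$ is that of $\Theta(\lambda)$ plus that of this form. The count in Lemma~\ref{lem:BS} now gives the statement. Under the assumption of (i), \eqref{eq:good} holds because $\|\rho\|^2\lesssim r^{-4}L$.

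For (ii), fix $F$ and a compact interval $\mathcal I$ in a gap. Let $\nu_k$ and $w_k$ be the eigenvalues and orthonormal eigenvectors of $\Cr$. Let $\gamma_k$ be the supremum of $|\ip\rho{w_k}|^2$ over $\|y\|\le1$ and $z$ in a slightly larger interval. The vector $\rho$ is linear in $y$ and holomorphic in $z$. The mean value inequality therefore bounds $\gamma_k$ by a multiple of the integral of $|\ip\rho{w_k}|^2$ over a complex neighbourhood, summed over a basis of $\R^F$. By Lemma~\ref{lem:disc}, $\sum_k\gamma_k\lesssim r^{-4}L$.

Let $Z_r$ be the set of $\lambda\in\mathcal I$ for which
\[
\dist(\lambda,\spec\Cr)\le r^{-5/2}\qquad\text{or}\qquad\sum_k\frac{\gamma_k}{|\lambda-\nu_k|}\ge r^{-7/2}.
\]
There are $O(r^2)$ eigenvalues, so the first condition defines a set of measure $O(r^{-1/2})$. Over its complement in $\mathcal I$, the sum has integral $O(r^{-4}L^2)$. Chebyshev's inequality gives $|Z_r|\lesssim r^{-1/2}L^2$. By Fubini's theorem, for almost every $\lambda\in\mathcal I$ the set $\mathcal R=\{r:\lambda\in Z_r\}$ satisfies $\int_{\mathcal R}\mathrm dr/r<\infty$. Outside $\mathcal R$, \eqref{eq:good} holds. We take $Z$ to be the union of the null sets over all finite $F$ and countably many intervals $\mathcal I$.
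\end{proof}

Together with Remark~\ref{rmk:N1}, part (i) proves the second formula in \eqref{eq:intro}.

\subsection{Crystals}

For $d=3$, Lemma~\ref{lem:far} shows that the decay rate
\[
\kappa=\liminf_{|m|\to\infty}\,|m|^{-1}\log\big(1/\|\Gamma_m(\lambda)E\|\big)
\]
of the Green's function is positive.

\begin{thm}\label{thm:crystal}
Let $d=3$ and $0<\kappa'<\kappa$. Every defect eigenvalue satisfies $\dist(\lambda,\spec\Bt\Cr)=O(e^{-\kappa'r})$. Suppose that $\lambda>\|\Cf\|$, or that $\lambda$ lies outside a null set depending only on the periodic array. Then, for large $r$, exactly $\dim\U$ eigenvalues of $\Bt\Cr$ lie within $e^{-2\kappa'r}$ of $\lambda$. If $N=1$ and only one resonator is perturbed, the largest eigenvalue $\hat\lambda$ satisfies
\[
\limsup_{r\to\infty}\frac1r\log(\lambda-\hat\lambda)=-2\kappa .
\]
\end{thm}

\begin{proof}
Take $\kappa'<\kappa''<\kappa$. We have
\[
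\Gamma(z)E=\Gamma(\lambda)E\big(1-(z^{-1}-\lambda^{-1})E^*\Gamma(\lambda)E\big)^{-1}.
\]
For $z$ near $\lambda$, the Neumann series converges in the convolution algebra $\ell^1$ with weight $e^{\kappa''|m|}$. By \eqref{eq:W},
\[
\|\rho\|\lesssim\|\nabla W\|\lesssim\|\sigma^\out\|_{\ell^1}\lesssim e^{-\kappa''r}.
\]
The first bound follows from \eqref{eq:resid}.

As $r$ ranges over $[R,R+1]$, there are $O(R^2)$ different matrices $\Cr$, with $O(R^5)$ eigenvalues in total. By the Borel--Cantelli lemma, almost every $\lambda$ satisfies $\dist(\lambda,\spec\Cr)\ge r^{-7}$ for all large $r$. So does every $\lambda>\|\Cf\|$. For such $\lambda$, \eqref{eq:rhov} and \eqref{eq:BS} give $\Theta_r(z)-\Theta(z)=O(r^7e^{-2\kappa''r})$ at $z=\lambda\pm e^{-2\kappa'r}$. At these two points $\|\Theta(z)^{-1}\|\lesssim e^{2\kappa'r}$, and the numbers of positive eigenvalues of $\Theta$ differ by $\dim\U$. The same is then true of $\Theta_r$, and Lemma~\ref{lem:BS} gives the count.

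In the last case, $\lambda>\|\Cf\|$ is simple, and by min--max the rest of the spectrum of $\Bf\Cf$ lies in $[0,\|\Cf\|]$. Let $u$ be the normalised mode. Let $w$ be a normalised eigenvector for $\hat\lambda$, extended by zero, and let $V_w$ be its potential in the infinite array. Write $w=\beta u+w^\perp$, with $\ip{w^\perp}u_B=0$. Then
\[
\lambda-\hat\lambda=\ip{(\lambda-\Bf\Cf)w}w_B+\|\nabla(V_w-U_w)\|^2\gtrsim\|w^\perp\|^2+\|\nabla(V_w-U_w)\|^2\gtrsim\|\nabla(\beta V-U_w)\|^2 .
\]
In particular, $|\beta|\to1$. Outside $I_r$, the density of $\beta V-U_w$ is $\beta\sigma$. Hence \eqref{eq:basic} gives $\lambda-\hat\lambda\gtrsim\|\sigma^\out\|^2$. If the defect is in cell $0$, then $\sigma_m$ is a fixed non-zero multiple of $\Gamma_m(\lambda)E$. Taking $r=|m|$ shows that the upper limit is at least $-2\kappa$. The reverse inequality was proved above.
\end{proof}

\section{Concluding remarks}

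In each dimension, the basic error is governed by the electrostatic energy of the charge that the truncation removes. This gives the rates $r^{-1}\log^{-3}r$ for chains and $r^{-3}$ for screens, and the exponent $2\kappa$ for crystals. For chains, we have also described the competing effect of end modes, and the bound that holds for all defect eigenvalues is optimal.

Some questions remain. For screens and crystals, we do not know whether the exceptional sets are needed, or whether the bounds $r^{-2}\log^{1/2}r$ and $e^{-\kappa'r}$ that hold on them are optimal. We have not treated eigenvalues embedded in the bands. Finally, all our results concern the capacitance model. Transferring them to the Helmholtz problem at fixed contrast would require an additional argument.

\appendix
\section{A chain whose ends resonate with a defect}\label{app}

In this appendix, we show that cases (ii) and (iii) of Theorem~\ref{thm:chain} occur.

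\begin{prop}\label{prop:example}
There are chains with $N=2$, and defects that change two parameters $b_j$, for which $\dim\U=\dim\U_-=1$ and $pp_->0$. One can arrange either $\U_+=\{0\}$ or $p_+>0$.
\end{prop}

\begin{proof}
Consider a dimer made of a ball of radius $a\le1$ centred at $-2e_1$ and a ball of radius $1$ centred at $2e_1$. We repeat it with a large period $l$ and cut the unit cells through the middle of the dimers. A dilation restores the period $1$. The half-chains consist of \emph{clusters}, namely complete dimers and one single ball. That ball has radius $1$ at a left end and radius $a$ at a right end. Below, $o(1)$ refers to $l\to\infty$, and constants are independent of $l$.

\emph{Step 1: a gap.} Let $C^\circ$ be the capacitance matrix of an isolated dimer, and let $y_\pm=(1,\pm1)/\sqrt2$. For $a=1$, we have
\[
\ip{C^\circ y_+}{y_+}<4\pi<\ip{C^\circ y_-}{y_-}.
\]
The first inequality is the strict subadditivity of capacity. The second follows from $C^\circ_{11}\geq4\pi$ and $C^\circ_{12}<0$.

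Let $\mathcal E_R$ be the least energy in the ball of radius $R$, with no outer boundary condition, of a function equal to $y_-$ on the dimer. For $a=1$ the minimisers are odd in $x_1$, so their weak limit as $R\to\infty$ lies in $\Hc$. Thus $\mathcal E_R\to\ip{C^\circ y_-}{y_-}$. We can therefore fix $R$, $\eps>0$, and either $a=1$ or some $a<1$, such that
\[
\ip{C^\circ y_+}{y_+}<4\pi-3\eps,\qquad\mathcal E_R>4\pi+3\eps,\qquad4\pi(1-a)<\eps .
\]

Let $J$ be the chain or a half-chain, and let $l$ be large. If $u_+$ is a multiple of $y_+$ on each dimer and vanishes elsewhere, cutting off the potentials of the dimers gives $\ip{C_Ju_+}{u_+}\le(4\pi-2\eps)\|u_+\|^2$. If $u_-$ is built from $y_-$ in the same way, the definition of $\mathcal E_R$ gives $\ip{C_Ju_-}{u_-}\ge(4\pi+2\eps)\|u_-\|^2$. Now pair $(C_J-z)(u_++u_-)$ with $u_--u_+$. This shows that the compression of $C_J$ to any set of complete dimers has no spectrum in $(4\pi-2\eps,4\pi+2\eps)$. In particular, this interval lies in a gap.

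\emph{Step 2: the modes.} The potential of an isolated cluster has traces of $\ell^2$ norm $O(1/l)$ on the other clusters. By \eqref{eq:basic}, $C_J$ is within $O(1/l)$ of the direct sum of the capacitance matrix of any one isolated cluster and the compression of $C_J$ to the rest. Hence each half-chain has exactly one eigenvalue in $\mathcal I=[4\pi-\frac32\eps,4\pi+\frac32\eps]$. It equals $4\pi+o(1)$ for a left end and $4\pi a+o(1)$ for a right end, and its eigenvector concentrates on the single ball. Let $\lambda$ be the eigenvalue of the left end. Then $\U_+=\{0\}$ if $a<1$, and $p_+=p_-$ by symmetry if $a=1$.

Let $\lambda_1$ be the smaller eigenvalue of $C^\circ$. Its eigenvector has positive entries. Put $b_j=b$ on the two balls of one dimer, with $b$ close to $4\pi/\lambda_1>1$. Then $\Bf\Cf$ has exactly one eigenvalue in $\mathcal I$. It equals $b\lambda_1+o(1)$ and is continuous in $b$, so we can choose $b$ to make it equal to $\lambda$.

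\emph{Step 3: the charges.} Let $u$ be the defect mode or the left end mode, taking $\Bf=1$ for the latter. Index the clusters by $k$, with $k=0$ the cluster on which $u$ concentrates. Suppose that $Q(u)=0$ or $P(u)=0$, respectively. Then $\sigma_k=O(|k|^{-5/4})$, with a constant that may depend on $l$. The total charge $\sum_kq_k$ is zero, by Lemma~\ref{lem:end} for the end mode and by \eqref{eq:Ghat} for the defect mode.

Put $\omega_k=(1+|k|)^{5/8}$. Then $\omega\sigma\in\ell^2$ and $S(\omega\sigma)\in\Hc$. The traces of $S(\omega\sigma)$ are $E\omega u+g$, where
\[
g_k=\sum_{k'\ne k}(\omega_{k'}-\omega_k)S_{kk'}\sigma_{k'}+\frac{\omega_k}{4\pi l(1+|k|)}\sum_{k'}q_{k'} .
\]
Here $S_{kk'}\sigma_{k'}=q_{k'}/(4\pi l|k-k'|)+O(l^{-2}|k-k'|^{-2}\|\sigma_{k'}\|)$. The second sum is zero, and we include it because it cancels the leading term when $|k'|\ll|k|$. With $x=1+|k|$ and $x'=1+|k'|$, the coefficient of $\omega_{k'}\sigma_{k'}$ in $g_k$ is
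\[
O(l^{-1}x^{-1})\ \text{ if }x'\le2x,\qquad O(l^{-1}x^{-3/8}x'^{-5/8})\ \text{ if }x'>2x .
\]
Hardy's inequalities give $\|g\|\lesssim l^{-1}\|\omega\sigma\|$.

From $\omega\sigma=\Nc_J(E\omega u+g)$ we obtain first $\|\omega\sigma\|\lesssim\|\omega u\|$, and then
\[
\|(\Bf C_J-\lambda)\omega u\|\lesssim l^{-1}\|\omega u\|.
\]
By Step 2, $\omega u/\|\omega u\|$ is within $o(1)$ of a fixed unit vector that is supported on cluster $0$ and has entries of one sign. Since $1/\omega\in\ell^2$, the other clusters contribute $o(\|\omega u\|)$ to the total charge $\lambda\sum_ju_j/b_j$. For large $l$, the total charge is therefore non-zero. This contradiction shows that $pp_->0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABQU} H. Ammari, S. Barandun, J. Qiu and A. Uhlmann. Long-range interactions and Anderson localisation for one-dimensional high-contrast resonator chain. arXiv:2607.04971, 2026.
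\bibitem{ADH} H. Ammari, B. Davies and E. O. Hiltunen. Convergence rates for defect modes in large finite resonator arrays. \emph{SIAM J. Math. Anal.}, 2023. arXiv:2301.03402.
\bibitem{ADH2} H. Ammari, B. Davies and E. O. Hiltunen. Spectral convergence in large finite resonator arrays: the essential spectrum and band structure. \emph{Bull. London Math. Soc.}, 2025. arXiv:2305.16788.
\bibitem{AFJQU} H. Ammari, X. Fu, W. Jing, J. Qiu and A. Uhlmann. Anderson localisation in infinite and finite resonator crystals with long-range interactions. arXiv:2611.03286, 2026.
\bibitem{AT} H. Ammari and C. Thalhammer. Off-diagonal decay of capacitance matrices via Brownian motion. arXiv:2611.16978, 2026.
\bibitem{CEM} E. Canc\`es, V. Ehrlacher and Y. Maday. Periodic Schr\"odinger operators with local defects and spectral pollution. \emph{SIAM J. Numer. Anal.} 50, 2012.
\bibitem{HS} B. Helffer and J. Sj\"ostrand. Multiple wells in the semi-classical limit I. \emph{Comm. Partial Differential Equations} 9, 1984.
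\bibitem{Kato} T. Kato. On the upper and lower bounds of eigenvalues. \emph{J. Phys. Soc. Japan} 4, 1949.
\bibitem{Lau} H. A. Lauwerier. The surface charge of a semi-infinite cylinder due to an axial point charge. \emph{Appl. Sci. Res. B} 8, 1960.
\bibitem{LS13} J. Lin and F. Santosa. Resonances of a finite one-dimensional photonic crystal with a defect. \emph{SIAM J. Appl. Math.} 73, 2013.
\bibitem{LS15} J. Lin and F. Santosa. Scattering resonances for a two-dimensional potential well with a thick barrier. \emph{SIAM J. Math. Anal.} 47, 2015.
\bibitem{LMW} J. Lu, J. L. Marzuola and A. B. Watson. Defect resonances of truncated crystal structures. \emph{SIAM J. Appl. Math.} 82, 2022.
\end{thebibliography}

\end{document}
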